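\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S}
\def\HH{\mathbb H}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\E{\mathcal E}
\def\ve{\varepsilon}
\def\wsp{W^{s,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\mo}{mo}

\title{Hausdorff distances between homotopy classes\\ in critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hausdorff distance between two homotopy classes of $\wsp(\M;\N)$ when $sp=\dim\M$. For all closed manifolds and all $p>1$, its $p$-th power is the least energy of the bubbles that turn one class into the other. For maps between spheres this holds for $p=1$ as well. We thereby answer, in every dimension and for every order $s$, two questions of Brezis, Mironescu and Shafrir.
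\end{abstract}

\section{Introduction}

Let $\M\subset\R^L$ and $\N\subset\R^\nu$ be smooth, compact, connected submanifolds without boundary, and let $N\ge1$ be the dimension of $\M$. (The case $\M=\N=\Sp^N$ is the one to keep in mind.) For $s>0$ and $1\le p<\infty$ we work in
\[
\wsp(\M;\N)=\{f\in\wsp(\M;\R^\nu);\ f(x)\in\N\text{ a.e.}\}.
\]
Write $s=k+\theta$, with $k$ an integer and $0\le\theta<1$. The tangential gradient of a function on $\M$ takes values in $\R^L$, so it can be iterated. For $U$ open in $\M$ or in $\R^N$, set
\[
E(h;U)=\int_U|\nabla^kh|^p\ \text{ if }\theta=0,\qquad
E(h;U)=\int_U\int_U\frac{|\nabla^kh(x)-\nabla^kh(y)|^p}{|x-y|^{N+\theta p}}\,dx\,dy\ \text{ if }\theta>0.
\]
We omit $U$ when it is the whole domain, and we put $|h|_{\wsp}=E(h)^{1/p}$.

If $sp\ge N$, every $f\in\wsp(\M;\N)$ has vanishing mean oscillation, and hence a homotopy class \cite{BN}. Let $\E_\alpha$ be the set of maps with class $\alpha$. The object of this paper is
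\begin{equation}\label{eq:Dist}
\Dist_{\wsp}(\E_\alpha,\E_\beta):=\sup_{f\in\E_\alpha}d(f,\E_\beta),\quad\text{where }\
d(f,\E_\beta):=\inf_{g\in\E_\beta}|f-g|_{\wsp}.
\end{equation}
The Hausdorff distance is the larger of $\Dist_{\wsp}(\E_\alpha,\E_\beta)$ and $\Dist_{\wsp}(\E_\beta,\E_\alpha)$.

Assume that $sp=N$, so that $E$ is invariant under the dilations of $\R^N$. A \emph{bubble} is a smooth map $w:\R^N\to\N$ which is constant outside a compact set. We also regard it as a map on $\Sp^N=\R^N\cup\{\infty\}$. We say that maps $w_1,\dots,w_J:\Sp^N\to\N$, $J\ge0$, \emph{join} $\alpha$ to $\beta$ if there are disjoint smoothly embedded closed $(N+1)$-balls $D_i\subset\M\times(0,1)$ and a continuous map
\[
G:(\M\times[0,1])\setminus\textstyle\bigcup_i\operatorname{int}D_i\to\N
\]
such that $G(\cdot,0)\in\alpha$, $G(\cdot,1)\in\beta$, and $G|_{\partial D_i}$, read through the embedding, is freely homotopic to $w_i$. Define
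\begin{equation}\label{eq:Sigma}
\Sigma(\alpha,\beta):=\inf\Big\{\sum_{i=1}^JE(w_i);\ w_1,\dots,w_J\text{ are bubbles joining $\alpha$ to $\beta$}\Big\}\in[0,\infty].
\end{equation}
Clearly $\Sigma(\alpha,\beta)=\Sigma(\beta,\alpha)$. The main theorem identifies \eqref{eq:Dist} with \eqref{eq:Sigma}.

\begin{theorem}\label{th:main}
Let $sp=N$. Assume either that $p>1$, or that $p=1$, $N\ge2$ and $\N$ is a round sphere of dimension at least two. Then, for all $\alpha$ and $\beta$,
\begin{equation}\label{eq:main}
\Dist_{\wsp}(\E_\alpha,\E_\beta)=\Sigma(\alpha,\beta)^{1/p}.
\end{equation}
In particular, $\Dist_{\wsp}$ is symmetric and equals the Hausdorff distance.
\end{theorem}

When $\M=\N=\Sp^N$ the classes are labelled by the degree. Set
\[
\sigma(d):=\inf\{E(w);\ w:\R^N\to\Sp^N\text{ is a bubble of degree }d\}.
\]

\begin{theorem}\label{th:sphere}
Let $N\ge1$, $1\le p<\infty$ and $s=N/p$. In $\wsp(\Sp^N;\Sp^N)$ we have
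\begin{equation}\label{eq:sphere}
\Dist_{\wsp}(\E_{d_1},\E_{d_2})=\sigma(|d_1-d_2|)^{1/p},\quad\forall\,d_1,d_2\in\Z,
\end{equation}
and, for some $c=c(N,p)>0$,
\begin{equation}\label{eq:growth}
c\,|d_1-d_2|\le\Dist^p_{\wsp}(\E_{d_1},\E_{d_2})\le\sigma(1)\,|d_1-d_2|.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{th:sphere} answers two questions raised by Brezis, Mironescu and Shafrir \cite{BMS2}; they are recalled in Section~\ref{sec:mot}. The theorem was known for $N=1$ (\cite{BMS2} for $p=1$, Shafrir \cite{Sh} for $p>1$) and for $s=1$ (Frank and Ivanisvili \cite{FI}). To our knowledge it is new whenever $N\ge2$ and $s\ne1$, and Theorem~\ref{th:main} for general targets is new even when $s=1$ or $N=1$.
\end{remark}

The difficult half of \eqref{eq:main} is the lower bound, for which one must exhibit maps of $\E_\alpha$ that are far from all of $\E_\beta$. Our starting point is the method used in \cite{BMS} for $W^{1,1}(\Omega;\Sp^1)$. There, a map is modified within its class by composition with degree one self-maps of the circle. Some of these collapse an arc to a point. Others are fast zigzags of small amplitude, and they produce the maximizing sequences.

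We combine the two operations and iterate the second one. Fix a Morse function $\psi:\M\to\R$ and a smooth $1$-periodic $\chi:\R\to[0,1]$, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,3/4]$. Set
\begin{equation}\label{eq:chi}
\chi_n(x):=\chi(n\psi(x)).
\end{equation}

\begin{proposition}\label{prop:max}
Let $sp=N$ and $(N,p)\ne(1,1)$. Let $f_0\in\E_\alpha$ be smooth and let $A<\Sigma(\alpha,\beta)$. There exist a smooth family $(T_t)_{0\le t\le m}$ of self-maps of $\N$, homotopic to the identity, and integers $n_1,\dots,n_m$, such that
\[
f(x):=T_{\chi_{n_1}(x)+\dots+\chi_{n_m}(x)}(f_0(x))\quad\text{satisfies}\quad d(f,\E_\beta)^p>A.
\]
\end{proposition}

The same construction applies above the critical exponent, where the case of spheres goes back to \cite{BMS2}.

\begin{theorem}\label{th:super}
If $sp>N$ and $\alpha\ne\beta$, then $\Dist_{\wsp}(\E_\alpha,\E_\beta)=\infty$.
\end{theorem}

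Finally, Section~\ref{sec:other} contains two examples. For $p=1$ and a suitable target, $\Dist$ is not symmetric, so Theorem~\ref{th:main} needs a restriction on $\N$ in that case. In $W^{2,2}(\Sp^4;\Sp^4)$, the second inequality in \eqref{eq:growth} is strict as soon as $|d_1-d_2|\ge2$, whereas it is an equality for $s=1$.

\begin{remark}
Adding lower order terms to the seminorm does not change \eqref{eq:main}. Indeed, let $\ell$ be the largest integer smaller than $s$, and let $\|\cdot\|$ be a seminorm with $|h|_{\wsp}\le\|h\|\le|h|_{\wsp}+C\|h\|_{W^{\ell,p}}$. The lower bound persists trivially. So does the upper bound, because the perturbations used in \S\ref{sec:upper} tend to zero in $W^{\ell,p}$.
\end{remark}

\section{Further comments on $\Sigma(\alpha,\beta)$ and $\E_\alpha$}\label{sec:comments}

In Sections~\ref{sec:comments} and~\ref{sec:bub}, in \S\S\ref{sec:upper}--\ref{sec:lower} and in the Appendix we assume that $sp=N$ and $(N,p)\ne(1,1)$. Thus $N\ge2$ whenever $s\ge1$. We keep the notation $\ell$ for the largest integer smaller than $s$. We fix $\eta\in C_c^\infty(B_2;[0,1])$ with $\eta=1$ on $B_1$, where $B_R=B(0,R)\subset\R^N$.

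\subsection{The energy}

Let $U$ be $\M$, or a smooth bounded open subset of $\M$ or $\R^N$. If $p>1$ we set $X(U)=\wsp(U)$. If $p=1$, we let $X(U)$ consist of those $h\in W^{N-1,1}(U)$ for which $\nabla^Nh$ is a finite measure, and $E(h;U)$ is the total variation of that measure. Put $\|h\|_{X(U)}=\|h\|_{L^1(U)}+E(h;U)^{1/p}$. We use the following standard facts.
\begin{itemize}
\item[(F1)] This norm is equivalent to the usual one, and $X(U)$ embeds compactly into $W^{\ell,p}(U)$. The energy is lower semicontinuous under $L^1$ convergence. Smooth multipliers and smooth changes of variables act boundedly.
\item[(F2)] $E(h;\cdot)$ is superadditive on disjoint open sets and continuous along increasing unions. It does not change if finitely many points are removed. (For $p=1$, recall that the gradient of a $BV$ function has no atoms when $N\ge2$.)
\item[(F3)] If $s\ge1$, then $X(U)\subset W^{1,N}(U)$. If $p=1$, then $X(U)\subset W^{j,N/j}(U)$ for $1\le j<N$.
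\item[(F4)] If $\Gamma$ is smooth with compact support, then $h\mapsto\Gamma\circ h$ is continuous on $\wsp(U)$. If $(c_n)$ is a bounded sequence of constants and $h_n\to0$ in $X(U)$, then $\Gamma(c_n+h_n)-\Gamma(c_n)\to0$ in $X(U)$.
\end{itemize}
For noninteger $s>1$, (F4) follows from (F3) and the continuity of composition from $\wsp\cap W^{1,sp}$ to $\wsp$; see \cite{BM} and also \cite{BPVS}. For integer $s$ it follows from the chain rule and the Sobolev and H\"older inequalities.

For $a\in\M$ and small $t>0$, let $\phi_{a,t}(z)=\exp_a(tOz)$, where $O:\R^N\to T_a\M$ is a linear isometry. If $u$ has compact support in $\R^N$, we denote by $u^{a,t}$ the map $u\circ\phi_{a,t}^{-1}$, extended by zero to $\M$.

\begin{lemma}\label{lem:scale}
(a) Let $U\subset\R^N$ be smooth and bounded. There is $\ve(t)\to0$, independent of $a$ and $O$, such that
\[
\big|E(u\circ\phi_{a,t}^{-1};\phi_{a,t}(U))^{1/p}-E(u;U)^{1/p}\big|\le\ve(t)\|u\|_{X(U)},\quad\forall\,u\in X(U).
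\]
(b) Let $a_1,\dots,a_J\in\M$ be distinct, and let $u_{i,t}\to u_i$ in $C_c^\infty(\R^N)$ as $t\to0$. Then $h_t=\sum_i(u_{i,t})^{a_i,t}$ satisfies $E(h_t)\to\sum_iE(u_i)$ and $h_t\to0$ in $W^{\ell,p}$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{a,t}$. We have $(\phi-a)/t-O\to0$ in $C^\infty_{\rm loc}$. Hence
\[
t^k\big(\nabla^k(u\circ\phi^{-1})\big)\circ\phi=O^{\otimes k}\nabla^ku+\sum_{1\le j\le k}Q_{j,t}\nabla^ju,\qquad Q_{j,t}\to0\text{ in }C^\infty_{\rm loc}.
\]
The Jacobian of $\phi/t$ and the ratio $|\phi(z)-\phi(z')|/(t|z-z'|)$ tend to $1$ uniformly on $U$. Since $sp=N$, the powers of $t$ cancel, and (a) follows.

If $\theta=0$, the convergence of $E(h_t)$ follows from (a). If $\theta>0$, the sets $\phi_{a_i,t}(B_R)^2$ contribute $\sum_iE(u_i;B_R)+o(1)$. Let $R$ be large and $t$ small. In any other pair $(x,y)$ that contributes, one point lies in the support of $h_t$ and $|x-y|\ge Rt/2$. This support has measure at most $Ct^N$, and $|\nabla^jh_t|\le Ct^{-j}$. So these pairs contribute at most $Ct^{N-kp}(Rt)^{-\theta p}=CR^{-\theta p}$, and we let $R\to\infty$. The same bounds give $h_t\to0$ in $W^{\ell,p}$, since $\ell p<N$.
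\end{proof}

\subsection{Averages and homotopy classes}

Let $\N_\rho=\{y;\ \dist(y,\N)\le\rho\}$. Fix $\delta>0$ and a map $\Pi\in C_c^\infty(\R^\nu;\R^\nu)$ which is the nearest point projection onto $\N$ on $\N_{4\delta}$. Fix also a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. For $v$ defined on $\M$ and small $t>0$, put
\[
\widehat v(x,t)=\int_{T_x\M}\varphi(\xi)\,v(\exp_x(t\xi))\,d\xi.
\]
For $v$ defined on $\R^N$, the same formula defines $\widehat v$ on $\HH=\R^N\times(0,\infty)$. With $\mo(v;B)=\fint_B\fint_B|v(x)-v(y)|$, we have
\begin{equation}\label{eq:near}
\dist(\widehat v(x,t),\N)\le\rho+C\mo(v;B(x,t))\quad\text{if }v\in\N_\rho\text{ a.e.}
\end{equation}
If $B$ is a ball or an annulus, the Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
\mo(v;B)\le CE(v;B)^{1/p}\ \text{ if }s<1,\qquad\mo(v;B)\le C\|\nabla v\|_{L^N(B)}\ \text{ if }s\ge1,
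\end{equation}
with $C$ independent of the size of $B$.

Let $v\in X(\M)$ take values in $\N_\delta$. By \eqref{eq:near}, \eqref{eq:poinc} and (F3), $\widehat v(\cdot,t)$ takes values in $\N_{2\delta}$ for small $t$. We denote by $[v]$ the homotopy class of $\Pi\circ\widehat v(\cdot,t)$. This is the definition of \cite{BN}. By (F4), smooth maps are dense in each $\E_\alpha$. Linear interpolation shows that, for two maps $v,v'$ as above,
\begin{equation}\label{eq:close}
\|v-v'\|_{L^\infty}\le\delta\ \Longrightarrow\ [v]=[v'].
\end{equation}

We call \emph{profile} a map $w:\R^N\to\N_\delta$ with $w\in X(B_R)$ for all $R$ and $E(w)<\infty$. We associate with it the set
\[
K(w)=\{(z,t)\in\HH;\ \dist(\widehat w(z,t),\N)\ge2\delta\}.
\]

\begin{lemma}\label{lem:profile}
(a) If $w$ is a profile, then $\mo(w;B(z,t))\to0$ as $(z,t)$ leaves every compact subset of $\HH$. In particular, $K(w)$ is compact.

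\noindent(b) There is $c_0>0$ such that $K(w)=\emptyset$ for every profile with $E(w)<c_0$.
\end{lemma}

\begin{proof}
If $s\ge1$, (F3) and scaling give $\|\nabla w\|_{L^N(B_R)}\le C(\|w\|_{L^\infty}+E(w)^{1/p})$ for all $R$, so $\nabla w\in L^N(\R^N)$. For every $s$, \eqref{eq:poinc} therefore proves (a) when $t\to0$, and when $|z|\to\infty$ with $|z|\ge2t$. In the remaining case $t\to\infty$ and $B(z,t)\subset B_{3t}$. Then
\[
\mo(w;B(z,t))\le C\mo(w;B_{3t}\setminus B_{\ve t})+C\ve^N,\quad\forall\,\ve\in(0,1),
\]
and the first term tends to zero by \eqref{eq:poinc}.

If (b) fails, translations and dilations give profiles $w_n$ with $E(w_n)\to0$ and $(0,1)\in K(w_n)$. By (F1), a subsequence converges in $L^1_{\rm loc}$ to a map of zero energy. This map is a bounded polynomial, hence a constant in $\N_\delta$, which contradicts $(0,1)\in K(w_n)$.
\end{proof}

For $0\le\rho\le\delta$, a \emph{$\rho$-bubble} is a smooth map $\R^N\to\N_\rho$ which is constant outside a compact set. The next lemma is proved in the Appendix. Note that it allows $\rho=0$.

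\begin{lemma}\label{lem:approx}
Let $0\le\rho\le\delta/2$, and let $w$ be a profile with values in $\N_\rho$. Let $D\subset\HH$ be a closed ball whose interior contains $K(w)$. For every $\ve>0$ there is a $2\rho$-bubble $b$ such that $E(b)\le E(w)+\ve$ and $\Pi\circ b$ is homotopic to $\Pi\circ\widehat w|_{\partial D}$.
\end{lemma}

Orientations play no role here, since a reflection of $\R^N$ preserves $E$.

\subsection{Joining two classes}

For $0\le\rho\le\delta$, let $\Sigma_\rho(\alpha,\beta)$ be the infimum of $\sum_iE(w_i)$ over the $\rho$-bubbles $w_i$ such that the maps $\Pi\circ w_i$ join $\alpha$ to $\beta$. Then $\Sigma_\rho$ is symmetric and nonincreasing in $\rho$, and $\Sigma_0=\Sigma$. Stacking two cylinders gives the second assertion in
\begin{equation}\label{eq:triangle}
\Sigma_\rho(\alpha,\alpha)=0,\qquad\Sigma_\rho(\alpha,\beta)\le\Sigma_\rho(\alpha,\gamma)+\Sigma_\rho(\gamma,\beta).
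\end{equation}

\begin{lemma}\label{lem:top}
Let the bubbles $w_1,\dots,w_J$ join $\alpha$ to $\beta$. Let $a_1,\dots,a_J\in\M$ be distinct, and let $f\in\alpha$ be equal to a constant $y_i$ near $a_i$. After composing some of the $w_i$ with a reflection, one can find smooth paths $c_i$ from $y_i$ to $w_i(\infty)$ with the following property. If $b_i$ is a bubble with $b_i(\infty)=y_i$ which represents $c_i\cdot[w_i]\in\pi_N(\N,y_i)$, then $f+\sum_i(b_i-y_i)^{a_i,t}$ belongs to $\beta$ for small $t$.
\end{lemma}

\begin{proof}
Let $G$ and $D_i$ be as in the definition. Attaching a homotopy, we may assume that $G(\cdot,0)=f$. The cylinder is connected and has dimension at least two. By the disc theorem \cite[Ch.~8, \S3]{Hi}, we may thus assume that $D_i$ is a small coordinate ball centered at $(a_i,1/2)$, with the standard parametrization up to a reflection.

Let $I_i$ be the vertical segment from $(a_i,0)$ to $\partial D_i$. Push $\M\times\{1\}$ downwards, within the punctured cylinder, onto $(\M\times\{0\})\cup\bigcup_i(I_i\cup\partial D_i)$. Near $a_i$, the resulting map runs radially along $I_i$ and then covers $\partial D_i$ once. Composing with $G$, we see that $G(\cdot,1)$ is homotopic to $f$ with the maps $G|_{\partial D_i}$ inserted at the points $a_i$ along the paths $G|_{I_i}$. It remains to prolong $G|_{I_i}$ by the track of the base point in a homotopy from $G|_{\partial D_i}$ to $w_i$, and to smooth this path.
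\end{proof}

\section{Motivation}\label{sec:mot}

Let $\M=\N=\Sp^N$ and $sp=N$. When $p>1$, the ordinary distance between two classes is zero; see \cite{BN,LS,BMS2}. For the quantity \eqref{eq:Dist}, the bound $\Dist_{\wsp}(\E_{d_1},\E_{d_2})\le C|d_1-d_2|^{1/p}$ is proved in \cite{BMS2}, where the following questions are raised.
\begin{itemize}
\item[(i)] Is $\Dist_{\wsp}(\E_{d_1},\E_{d_2})$ symmetric? Is it a function of $|d_1-d_2|$?
\item[(ii)] Is it bounded below by $c\,|d_1-d_2|^{1/p}$?
\end{itemize}
For $W^{1,1}(\Sp^1;\Sp^1)$ the value is $2\pi|d_1-d_2|$, by \cite{BMS2}. Shafrir \cite{Sh} adapted the zigzag construction to $W^{1/p,p}(\Sp^1;\Sp^1)$. The case of $H^1(\Sp^2;\Sp^2)$ appears in Brezis's list of problems \cite{Br}. It was settled by Frank and Ivanisvili \cite{FI}, who treat $W^{1,N}(\Sp^N;\Sp^N)$, where $\sigma(d)=N^{N/2}|\Sp^N|\,|d|$. Theorem~\ref{th:sphere} gives positive answers to (i) and (ii) in all the remaining cases. For recent results on the value of $\sigma(d)$ when $s<1$, see \cite{MMS1,MMS2}.

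Here is an informal account of the proof. If $f$ oscillates rapidly and $h=g-f$ has bounded energy, then $h$ cannot follow the oscillation. So a single vector $h(x)$ must translate into $\N$ all the values that $f$ takes near $x$. On a round sphere, small oscillations in enough directions force $h$ to be close to $0$ in measure. This is the ``oscillatory pinning'' of \cite{FI}, and it plays the role of the reverse triangle inequality of \cite{BMS}. Once $h$ is pinned, the class can change only by bubbling.

On a general target, small oscillations do not pin $h$, since $\N$ may have flat pieces. Large oscillations do, but $f$ is then far from constant at the scale of the oscillation, and at that scale $h$ need not resemble a bubble. We resolve this conflict by superposing many small zigzags with widely separated frequencies. Each zigzag is small, while together they visit the points of $\N$ where the coordinates are extremal.

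A second difficulty is the lack of pointwise inequalities for the energy density when $s\ne1$. We use only compactness and lower semicontinuity, in the form given in the next section.

\section{A lower bound for the loss of energy}\label{sec:bub}

The following proposition belongs to the tradition of bubbling and profile decompositions \cite{SU,So}. The idea of covering by hyperbolic balls the set where the averages leave $\N_{2\delta}$ is taken from \cite{VS}. For $s=1$ and $\N$-valued maps, a closely related statement and a version of $\Sigma$ are due to Detaille and Van Schaftingen \cite{DVS}.

\begin{proposition}\label{prop:bub}
Let $0\le\rho\le\delta/2$ and $f\in C^\infty(\M;\R^\nu)$. Let $(h_n)$ be bounded in $X(\M)$, with $h_n\to h$ in $L^1$. Assume that $f+h_n$ takes values in $\N_{\rho_n}$, where $\rho_n\le\delta$ and $\rho_n\to\rho$. Then
\begin{equation}\label{eq:bub}
E(h)+\Sigma_{2\rho}([f+h],[f+h_n])\le E(h_n)+o(1).
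\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence satisfying \eqref{eq:bub}. We therefore extract subsequences freely, and assume that $E(h_n)\to e$. Put $v_n=f+h_n$ and $v=f+h$, so that $v\in\N_\rho$ a.e. Choose $t_0>0$ such that $\widehat v\in\N_\delta$ on $\M\times(0,t_0]$, and set
\[
K_n=\{(x,t)\in\M\times(0,t_0];\ \dist(\widehat v_n(x,t),\N)\ge2\delta\}.
\]
Call a sequence $(x_n,t_n)\in K_n$ a \emph{frame}. Since $\widehat v_n\to\widehat v$ locally uniformly on $\M\times(0,t_0]$, every frame has $t_n\to0$. Call two frames \emph{independent} if
\[
\frac{t_n}{t_n'}+\frac{t_n'}{t_n}+\frac{|x_n-x_n'|}{t_n}\to\infty.
\]
This relation is symmetric.

\medskip\noindent{\it Step 1.} The profile of a frame.

Let $\phi_n=\phi_{x_n,t_n}$. The maps $h_n$ are uniformly bounded, so by Lemma~\ref{lem:scale}(a) the sequence $h_n\circ\phi_n$ is bounded in each $X(B_R)$. Along a subsequence, $f\circ\phi_n$ tends to a constant and $v_n\circ\phi_n\to w$ in $L^1_{\rm loc}$. The map $w$ takes values in $\N_\rho$, and
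\begin{equation}\label{eq:lsc}
E(w;U)\le\liminf_nE(h_n;\phi_n(U))\quad\text{for every smooth bounded }U\subset\R^N.
\end{equation}
Thus $w$ is a profile. After rescaling, the averaging kernels of $\M$ converge to those of $\R^N$, so that
\begin{equation}\label{eq:hat}
\widehat v_n(\phi_n(z),t_nt)\to\widehat w(z,t)\quad\text{locally uniformly in }\HH.
\end{equation}
In particular $(0,1)\in K(w)$, and $E(w)\ge c_0$ by Lemma~\ref{lem:profile}(b).

\medskip\noindent{\it Step 2.} If $(x_n^i,t_n^i)$, $1\le i\le J$, are pairwise independent frames with profiles $w^i$, then
\begin{equation}\label{eq:add}
E(h)+\sum_{i=1}^JE(w^i)\le e.
\end{equation}

We may assume that $x_n^i\to a^i$ and that each ratio $t_n^j/t_n^i$ has a limit in $[0,\infty]$. We may also assume that, for $j\ne i$, either $|x_n^j-x_n^i|/t_n^i\to\infty$ or $(\phi_n^i)^{-1}(x_n^j)$ converges to a point $z^{ij}$. Choose smooth open sets
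\[
U^0\Subset\M\setminus\{a^1,\dots,a^J\},\qquad U^i\Subset\R^N\setminus\{z^{ij}\}_j.
\]
For large $n$, the sets $U^0,\phi_n^1(U^1),\dots,\phi_n^J(U^J)$ are disjoint. This is clear for $U^0$. Given $i\ne j$, suppose for instance that $t_n^j/t_n^i$ is bounded. If $|x_n^j-x_n^i|/t_n^i\to\infty$, the two sets are far apart. Otherwise independence forces $t_n^j/t_n^i\to0$, and $(\phi_n^i)^{-1}(\phi_n^j(U^j))$ shrinks to $z^{ij}$.

By (F1), (F2) and \eqref{eq:lsc}, we get $E(h;U^0)+\sum_iE(w^i;U^i)\le e$. Enlarging the sets and using (F2) again, we obtain \eqref{eq:add}.

\medskip\noindent{\it Step 3.} Conclusion.

By Steps 1 and 2, $J\le e/c_0$. Choose a subsequence and a family of pairwise independent frames for which $J$ is as large as possible. Then there is $\Lambda$ such that, for large $n$, each $(x,t)\in K_n$ satisfies
\[
\frac t{t_n^i}+\frac{t_n^i}t+\frac{|x-x_n^i|}{t_n^i}\le\Lambda\quad\text{for some }i,
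\]
since otherwise we could extract one more frame. (If $J=0$, this means that $K_n$ is empty.)

Let $D\subset\HH$ be a closed ball whose interior contains $\overline B_{2\Lambda}\times[1/\Lambda,\Lambda]$ and all the sets $K(w^i)$. Let $D_n^i$ be the image of $D$ under $(z,t)\mapsto(\phi_n^i(z),t_n^it)$. For large $n$ these balls are smoothly embedded, their interiors cover $K_n$, and they are disjoint by independence.

Consider $\Pi\circ\widehat v_n$ on $(\M\times[\ve_n,t_0])\setminus\bigcup_i\operatorname{int}D_n^i$, with $\ve_n>0$ sufficiently small. This is a continuous map into $\N$. Its class is $[v_n]$ at the bottom and $[v]$ at the top. By \eqref{eq:hat}, its restriction to $\partial D_n^i$ is homotopic to $\Pi\circ\widehat{w^i}|_{\partial D}$. Lemma~\ref{lem:approx} yields $\Sigma_{2\rho}([v],[v_n])\le\sum_iE(w^i)$ for large $n$, and \eqref{eq:bub} follows from \eqref{eq:add}.
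\end{proof}

\begin{corollary}\label{cor:rho}
We have $\lim_{\rho\to0}\Sigma_\rho(\alpha,\beta)=\Sigma(\alpha,\beta)$.
\end{corollary}

\begin{proof}
For a $\rho$-bubble $w$, let $\Sigma^*(w)$ be the quantity \eqref{eq:Sigma}, on the domain $\Sp^N$, between the class of constants and the class of $\Pi\circ w$. We claim that, given $M,\ve>0$, we have for all small $\rho$
\begin{equation}\label{eq:star}
\Sigma^*(w)\le(1+\ve)E(w)\quad\text{for every $\rho$-bubble with }E(w)\le M.
\end{equation}
Suppose that $\rho_n$-bubbles $w_n$, with $\rho_n\to0$, violate \eqref{eq:star}. Fix $a\in\Sp^N$ and put $h_n=w_n(\infty)+(w_n-w_n(\infty))^{a,t_n}$. If $t_n\to0$ fast enough, then $E(h_n)=E(w_n)+o(1)$ by Lemma~\ref{lem:scale}(b), and a subsequence of $(h_n)$ tends to a constant in $L^1$. Proposition~\ref{prop:bub} on $\Sp^N$, with $f=0$ and $\rho=0$, gives
\[
(1+\ve)E(w_n)<\Sigma^*(w_n)\le E(w_n)+o(1).
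\]
Hence $E(w_n)\to0$, and $K(w_n)=\emptyset$ for large $n$. But then $\Pi\circ\widehat w_n$ is a null-homotopy of $\Pi\circ w_n$. So $\Sigma^*(w_n)=0$, contradicting the strict inequality above. This proves \eqref{eq:star}.

If the maps $\Pi\circ w_i$ join $\alpha$ to $\beta$, we may fill each removed ball with a punctured homotopy from its boundary values to a constant. Thus $\Sigma(\alpha,\beta)\le\sum_i\Sigma^*(w_i)$. Let $S=\lim_{\rho\to0}\Sigma_\rho(\alpha,\beta)\le\Sigma(\alpha,\beta)$. If $S<\infty$, then \eqref{eq:star} with $M=S+1$ gives $\Sigma(\alpha,\beta)\le(1+\ve)S$ for every $\ve>0$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:sphere}}

\subsection{The upper bound in \eqref{eq:main}}\label{sec:upper}

We first show that the base point of a bubble can be moved at almost no cost.

\begin{lemma}\label{lem:base}
Under the assumptions of Theorem~\ref{th:main}, let $w$ be a bubble, let $c:[0,1]\to\N$ be a smooth path from $y$ to $w(\infty)$, and let $\ve>0$. Then $c\cdot[w]$ is represented by a bubble $b$ with $b(\infty)=y$ and $E(b)\le E(w)+\ve$.
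\end{lemma}

\begin{proof}
If $\N$ is a simply connected round sphere, we compose $w$ with a rotation. Let now $p>1$. By the Brezis--Lieb lemma \cite{BL}, $E(u+\eta(\lambda\,\cdot))\to E(u)+E(\eta)$ as $\lambda\to\infty$, for each $u\in C_c^\infty$. So, for $1\ll\lambda_1\ll\dots\ll\lambda_n$, the function $\xi_n=\frac1n\sum_j\eta(\lambda_j\,\cdot)$ satisfies $E(\xi_n)\le2n^{1-p}E(\eta)$. It is supported in $B_1$, takes values in $[0,1]$, equals $1$ near the origin, and tends to $0$ in $\wsp$. By (F4), $E(c\circ\xi_n)\to0$.

For large $\lambda$, the map $b=c\circ\xi_n+w(\lambda\,\cdot)-w(\infty)$ is a bubble representing $c\cdot[w]$. It satisfies $E(b)^{1/p}\le E(c\circ\xi_n)^{1/p}+E(w)^{1/p}$.
\end{proof}

\begin{proof}[Proof of ``$\le$'' in \eqref{eq:main}]
Let the bubbles $w_1,\dots,w_J$ join $\alpha$ to $\beta$, and fix distinct points $a_i\in\M$. We must show that $d(f,\E_\beta)^p\le\sum_iE(w_i)$ for all $f\in\E_\alpha$. Since $d(\cdot,\E_\beta)$ is continuous, we may take $f$ smooth.

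We may also take $f$ equal to $y_i:=f(a_i)$ near $a_i$. Indeed, in normal coordinates at $a_i$, replace $f(x)$ by $f((1-\eta(x/t))x)$. This preserves the class, and it adds to $f$ the map $(u_t)^{a_i,t}$, where
\[
u_t(z)=f(t(1-\eta(z))z)-f(tz)\to0\quad\text{in }C_c^\infty.
\]
By Lemma~\ref{lem:scale}(b), the change tends to zero in $\wsp$.

Lemmas~\ref{lem:top} and~\ref{lem:base} now provide bubbles $b_i$ with $E(b_i)\le E(w_i)+\ve$ such that $g_t=f+\sum_i(b_i-y_i)^{a_i,t}$ lies in $\E_\beta$. By Lemma~\ref{lem:scale}(b), $E(g_t-f)\to\sum_iE(b_i)$, and $\ve$ is arbitrary.
\end{proof}

\subsection{The lower bound in \eqref{eq:main}}\label{sec:lower}

Fix $\alpha$, $\beta$ and $0<\rho\le\delta/2$. For an integer $m\ge0$, a \emph{chain of length $m$} is a smooth map $F:[0,m]\times\M\to\N$ such that $F_t:=F(t,\cdot)\in\alpha$ and $|\partial_tF|\le\rho$. A chain of length $0$ is just a smooth map in $\alpha$. We say that $h\in X(\M)$ is \emph{admissible} for $F$ if
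\begin{equation}\label{eq:adm}
F_j+h\in\N\ \text{ a.e.},\quad j=0,1,\dots,m.
\end{equation}
Define
\[
\Phi(F)=\inf\big\{E(h)+\Sigma_{2\rho}([F_0+h],\beta);\ h\text{ is admissible for }F\big\}.
\]
If $f$ is a chain of length $0$ and $g\in\E_\beta$, then $g-f$ is admissible. Therefore
\begin{equation}\label{eq:zero}
\Phi(f)\le d(f,\E_\beta)^p.
\end{equation}

At the other extreme, a long chain can be made rigid.

\begin{lemma}\label{lem:rigid}
Given a smooth $f_0\in\alpha$, there is a chain of the form $F_t=T_t\circ f_0$, with each $T_t:\N\to\N$ homotopic to the identity, for which only $h=0$ is admissible. In particular, $\Phi(F)=\Sigma_{2\rho}(\alpha,\beta)$.
\end{lemma}

\begin{proof}
For each of the $2\nu$ vectors $e=\pm e_1,\dots,\pm e_\nu$, choose $y_e\in\N$ maximizing $y\cdot e$ on $\N$. Cover $\N$ by finitely many small closed geodesic balls $V$. For each pair $(V,e)$ there is a smooth $T_{V,e}:\N\to\N$, homotopic to the identity, with $T_{V,e}(V)=\{y_e\}$: collapse $V$ to its center, then move the center to $y_e$ by an isotopy.

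Concatenating homotopies, we get a smooth family $(T_t)$ that passes through every $T_{V,e}$ at an integer time. Slowing it down by a large integer factor ensures that $|\partial_tT_t|\le\rho$.

Let $h$ be admissible. Each $f_0(x)$ lies in some $V$. Hence, for a.e.\ $x$ and every $e$, we have $y_e+h(x)\in\N$, and so $h(x)\cdot e\le0$. It follows that $h=0$.
\end{proof}

A zigzag shortens a chain by one unit. The key point is that it does so with almost no decrease of $\Phi$.

\begin{lemma}\label{lem:zigzag}
Let $F$ be a chain of length $m\ge1$. With $\chi_n$ as in \eqref{eq:chi}, set
\[
F^n(t,x)=F(t+\chi_n(x),x),\quad0\le t\le m-1.
\]
Then $F^n$ is a chain of length $m-1$, and $\liminf_{n\to\infty}\Phi(F^n)\ge\Phi(F)$.
\end{lemma}

\begin{proof}
We have $|\partial_tF^n|\le\rho$, and $F^n_t$ is homotopic to $F_t$. So $F^n$ is a chain. We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit. Choose $h_n$ admissible for $F^n$ with
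\begin{equation}\label{eq:opt}
E(h_n)+\Sigma_{2\rho}([F_0^n+h_n],\beta)\le\Phi(F^n)+1/n.
\end{equation}
Since $|h_n|\le\operatorname{diam}\N$, we may assume that $h_n\to h$ in $L^1$, with $h\in X(\M)$.

We claim that $h$ is admissible for $F$. For $i\in\{0,1\}$, let
\[
P_n^i=\{x\in\M;\ n\psi(x)\in[i/2,\,i/2+1/4]+\Z\},
\]
so that $\chi_n=i$ on $P_n^i$. As $\nabla\psi\ne0$ a.e., the image under $\psi$ of an absolutely continuous measure is absolutely continuous. By the Riemann--Lebesgue lemma, the indicator function of $P_n^i$ therefore tends to $1/4$ weakly-$*$ in $L^\infty$. For $0\le j\le m-1$ we have $F_{j+i}+h_n=F_j^n+h_n\in\N$ a.e.\ on $P_n^i$. Consequently
\[
\frac14\int_\M\dist(F_{j+i}+h,\N)=\lim_n\int_{P_n^i}\dist(F_{j+i}+h,\N)\le\lim_n\|h-h_n\|_{L^1}=0.
\]
The index $j+i$ takes all the values $0,\dots,m$, and the claim follows.

Next, $|F_0^n-F_0|\le\rho$. Hence $F_0+h_n$ takes values in $\N_\rho$, and $[F_0+h_n]=[F_0^n+h_n]$ by \eqref{eq:close}. We may thus apply Proposition~\ref{prop:bub} with the fixed map $f=F_0$, and obtain
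\[
E(h)+\Sigma_{2\rho}([F_0+h],[F_0^n+h_n])\le E(h_n)+o(1).
\]
Together with \eqref{eq:triangle} and \eqref{eq:opt}, this gives
\[
\Phi(F)\le E(h)+\Sigma_{2\rho}([F_0+h],\beta)\le\Phi(F^n)+o(1).\qedhere
\]
\end{proof}

Note that $\rho$ is the same for $F$ and for $F^n$. No error accumulates when the lemma is iterated, although the number of iterations grows as $\rho\to0$.

\begin{proof}[Proof of Proposition~\ref{prop:max} and of ``$\ge$'' in \eqref{eq:main}]
By Corollary~\ref{cor:rho}, choose $\rho>0$ with $\Sigma_{2\rho}(\alpha,\beta)>A$. The chain $F$ of Lemma~\ref{lem:rigid} satisfies $\Phi(F)>A$. Let $m$ be its length. Apply Lemma~\ref{lem:zigzag} $m$ times, choosing $n_1,\dots,n_m$ one after the other so that $\Phi$ stays larger than $A$. The final chain has length $0$ and is the map
\[
f(x)=F(\chi_{n_1}(x)+\dots+\chi_{n_m}(x),x).
\]
It belongs to $\E_\alpha$, and $d(f,\E_\beta)^p>A$ by \eqref{eq:zero}. Letting $A\nearrow\Sigma(\alpha,\beta)$ completes the proof of Theorem~\ref{th:main}.
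\end{proof}

\subsection{Proof of Theorem~\ref{th:sphere}}

If $N=p=1$, then $\sigma(d)=2\pi|d|$, and the theorem is the formula $\Dist_{W^{1,1}}(\E_{d_1},\E_{d_2})=2\pi|d_1-d_2|$ of \cite{BMS2}. In all other cases Theorem~\ref{th:main} applies.

A reflection of $\R^N$ shows that $\sigma(-d)=\sigma(d)$. Two bubbles can be rotated so as to have the same value at infinity, and then placed far apart. Their energies add in the limit, so $\sigma(d+d')\le\sigma(d)+\sigma(d')$.

If $w_1,\dots,w_J$ join $d_1$ to $d_2$, then $d_2-d_1=\sum_i\pm\deg w_i$, whence $\sum_iE(w_i)\ge\sigma(d_2-d_1)$. Conversely, by Hopf's theorem, any bubble of degree $d_2-d_1$ joins the two classes. This proves \eqref{eq:sphere}, and subadditivity gives the upper bound in \eqref{eq:growth}.

The lower bound follows from the estimate $|\deg w|\le CE(w)$ for bubbles. For $s<1$, this is the inequality
\[
|\deg g|\le C\int_{\Sp^N}\int_{\Sp^N}\frac{|g(x)-g(y)|^p}{|x-y|^{2N}}\,dx\,dy,\quad p>N,
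\]
of \cite{BBM}, whose right-hand side is invariant under stereographic projection. For $s\ge1$, Kronecker's formula and the Gagliardo--Nirenberg inequality (see \cite{BM} for noninteger $s$) give
\[
|\deg w|\le C\int_{\R^N}|\nabla w|^N\le C\|w-w(\infty)\|_{L^\infty}^{N-p}E(w)\le CE(w).
\]
The proof is complete.\qed

\section{The case $sp>N$, and two examples}\label{sec:other}

\subsection{Proof of Theorem~\ref{th:super}}

Choose $\gamma\in(0,1)$ with $\wsp(\M)\subset C^{0,\gamma}(\M)$, and take $\rho=\delta/2$. Redefine $\Phi(F)$ as the infimum of $\|h\|_{C^{0,\gamma}}$ over the H\"older maps $h$ that satisfy \eqref{eq:adm} and $F_0+h\in\beta$. Since $\alpha\ne\beta$, the chain of Lemma~\ref{lem:rigid} has $\Phi(F)=\infty$.

Lemma~\ref{lem:zigzag} holds for this $\Phi$. Indeed, the maps $h_n$ now converge uniformly along a subsequence, and their limit $h$ satisfies \eqref{eq:adm} as before. For large $n$, the map $F_0+h$ is within $\delta$ of $F_0^n+h_n$, so it belongs to $\beta$. Finally, the H\"older norm is lower semicontinuous.

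Iterating, we find smooth maps $f\in\E_\alpha$ for which $\inf_{g\in\E_\beta}\|g-f\|_{C^{0,\gamma}}$ is arbitrarily large. Since $\|g-f\|_{C^{0,\gamma}}\le C(1+|g-f|_{\wsp})$, the theorem follows.\qed

\subsection{An example of asymmetry when $p=1$}

\begin{proposition}
Let $N\ge2$ and $\M=\Sp^N$. There are a target $\N$, diffeomorphic to $\Sp^N\times\Sp^2$, and classes $\alpha,\beta$ such that $\Dist_{W^{N,1}}(\E_\beta,\E_\alpha)<\Dist_{W^{N,1}}(\E_\alpha,\E_\beta)$.
\end{proposition}

\begin{proof}
Let $Y=\Sp^N\times\Sp^2$ and $q\in\Sp^2$. Let $V'\Subset V$ be small concentric open geodesic balls of $Y$, away from $\Sp^N\times\{q\}$. Choose $\psi_1\in C_c^\infty(V)$ with $\psi_1=1$ on $V'$, and $\psi_2\in C_c^\infty(V')$ with $\psi_2\not\equiv0$. For large $\Lambda$, identify $Y$ with
\[
\N=\{(y,\Lambda\psi_1(y),\psi_2(y));\ y\in Y\}.
\]
Let $\alpha$ be the class of constants and $\beta$ that of $x\mapsto(x,q)$.

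Choose a smooth $f:\Sp^N\to V'$ which oscillates so fast that $|\psi_2\circ f|_{W^{N,1}}\ge\Lambda$. Then $f\in\E_\alpha$. Any $g\in\E_\beta$ is continuous and takes a value outside $V$. If $g$ avoids $V'$, the last coordinate shows that $|g-f|_{W^{N,1}}\ge\Lambda$. Otherwise the next to last coordinate of $g-f$ has oscillation at least $\Lambda$. The Sobolev inequality $\operatorname{osc}h\le C|h|_{W^{N,1}}$ then gives $|g-f|_{W^{N,1}}\ge\Lambda/C$. Hence $\Dist_{W^{N,1}}(\E_\alpha,\E_\beta)\ge c\Lambda$.

In the other direction, $Y\setminus V$ is compact and connected. So for each $y\in Y\setminus V$ there is a bubble in the class $-\beta$, equal to $y$ at infinity, which avoids the support of $\psi_1$. Its energy can be bounded by a constant $C_0$ independent of $y$ and $\Lambda$: for nearby base points, compose with diffeomorphisms of $Y$ close to the identity, and then use compactness. Every smooth $f\in\E_\beta$ takes a value in $Y\setminus V$ at some point. Inserting the corresponding bubble there, as in \S\ref{sec:upper}, gives $d(f,\E_\alpha)\le C_0$. By density, $\Dist_{W^{N,1}}(\E_\beta,\E_\alpha)\le C_0$, and it suffices to take $\Lambda>C_0/c$.
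\end{proof}

\subsection{An example of strict inequality in \eqref{eq:growth}}

\begin{proposition}
In $W^{2,2}(\Sp^4;\Sp^4)$ we have $\Dist(\E_{d_1},\E_{d_2})=8\pi$ if $|d_1-d_2|=1$, and $\Dist(\E_{d_1},\E_{d_2})<8\pi|d_1-d_2|^{1/2}$ if $|d_1-d_2|\ge2$.
\end{proposition}

\begin{proof}
By \eqref{eq:sphere} and subadditivity, it suffices to show that $\sigma(1)=64\pi^2$ and $\sigma(2)<128\pi^2$. Let $S(z)=(2z,|z|^2-1)/(1+|z|^2)$. For smooth $u:\Sp^4\to\Sp^4$, integration by parts and the conformal covariance of the Paneitz operator (see \cite{CY}) give
\begin{equation}\label{eq:pan}
E(u\circ S)=\int_{\R^4}|\Delta(u\circ S)|^2=\int_{\Sp^4}\big(|\Delta u|^2+2|\nabla u|^2\big),
\end{equation}
and this quantity is invariant under M\"obius transformations of the domain. By Lemma~\ref{lem:approx}, $\sigma(d)$ is its infimum over the maps $u$ of degree $d$.

\medskip\noindent{\it Step 1.} $\sigma(1)=64\pi^2$.

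We use Hersch's balancing argument \cite{He}. For $|a|<1$, let $m_a$ be the hyperbolic translation of the unit ball of $\R^5$ that sends $0$ to $a$. The map $a\mapsto\fint_{\Sp^4}u\circ m_a$ extends $u$ continuously to the ball, so it has a zero if $\deg u\ne0$. We may thus assume that $u$ has mean zero. The first positive eigenvalue of $-\Delta$ on $\Sp^4$ is $4$, so \eqref{eq:pan} is at least $24|\Sp^4|=64\pi^2$. The identity gives equality.

\medskip\noindent{\it Step 2.} $\sigma(2)<128\pi^2$.

We insert a small bubble with a favorable orientation, in the spirit of \cite{BC}. Let $b(z)=Qz/|z|^2$ with $Q=\operatorname{diag}(1,1,1,-1)$. This is an orientation preserving M\"obius map. For $R\ge2$ and $r>0$, put
\[
\Xi(z)=(1-\eta(Rz))z+\eta(z/R)b(z),\qquad w=S\circ(r\Xi).
\]
Then $w=u\circ S$ with $u$ smooth of degree $2$, as one sees by counting the two poles $0$ and $\infty$ of $\Xi$.

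Let $U=\{1/R<|z|<2R\}$. We have $w=S(rz)$ for $|z|\ge2R$ and $w=S(rb)$ for $|z|\le1/R$. Each of these two maps has $\int_{\R^4}|\Delta\,\cdot\,|^2=64\pi^2$. Expanding $S$ at the origin, for both $w$ and $S(rb)$ on $U$, we find for fixed $R$ that
\[
E(w)\le128\pi^2+4r^2\int_U\big(|\Delta\Xi|^2-|\Delta b|^2\big)+O(r^3).
\]
By scaling, the last integral equals
\[
-2\int_{\R^4}\Delta(\eta(Rz)z)\cdot\Delta b+O(R^{-2}).
\]
Since $b=Q\nabla\log|z|$ and $\Delta^2\log|z|=-8\pi^2\delta_0$, this is $-16\pi^2\operatorname{tr}Q+O(R^{-2})=-32\pi^2+O(R^{-2})$. We conclude by taking $R$ large and then $r$ small.
\end{proof}

\section*{Appendix. Proof of Lemma~\ref{lem:approx}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent{\it Step 1.} Making $w$ constant near infinity.

Let $w_R(z)=w(Rz)$, let $c_R$ be its mean on $B_4$, and put $u_R=w_R-c_R$. In Steps 1--3, limits are taken as $R\to\infty$. By Lemma~\ref{lem:profile}(a), $u_R\to0$ in $L^1(B_4)$ and $\dist(c_R,\N_\rho)\to0$. Moreover $E(u_R)=E(w)$ and $E(u_R;B_4\setminus\overline B_{1/8})\to0$. By (F1),
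\begin{equation}\label{eq:A1}
u_R\to0\quad\text{in }W^{\ell,p}(B_4)\text{ and in }X(B_4\setminus\overline B_{1/8}).
\end{equation}
Choose a smooth $\tau:\R^N\to[0,1/8]$ with $\tau=0$ on $B_{1/2}$, $\tau=1/8$ outside $B_1$ and $|\nabla\tau|\le1/2$. Set
\[
\widetilde w_R(z)=c_R+\eta(z)\int\varphi(\xi)\,u_R(z+\tau(z)\xi)\,d\xi.
\]
The maps $z\mapsto z+\tau(z)\xi$, $|\xi|\le1$, are diffeomorphisms with uniform bounds. Hence $\widetilde w_R-c_R\to0$ in $X(U)$, where $U=B_3\setminus\overline B_{1/4}$.

We also have $\dist(\widetilde w_R,\N_\rho)\to0$ in $L^\infty$. Where $\tau=0$, this holds because $\widetilde w_R=w_R$. Elsewhere in $B_1$, we have $\widetilde w_R(z)=\widehat w(Rz,R\tau(z))$ with $|z|\ge1/2$, and we use \eqref{eq:near} and Lemma~\ref{lem:profile}(a). Outside $B_1$, we have $|\widetilde w_R-c_R|\le C\|u_R\|_{L^1(B_4)}$.

Let $\Gamma$ be the identity if $\rho>0$, and $\Gamma=\Pi$ if $\rho=0$. Put $v_R=\Gamma\circ\widetilde w_R$ and $y_R=\Gamma(c_R)$. For large $R$, the map $v_R$ takes values in $\N_{3\rho/2}$. Furthermore $y_R-c_R\to0$ and, by (F4),
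\begin{equation}\label{eq:A2}
v_R=w_R\text{ in }B_{1/2},\qquad v_R=y_R\text{ outside }B_2,\qquad v_R-y_R\to0\text{ in }X(U).
\end{equation}

\medskip\noindent{\it Step 2.} $E(v_R)\le E(w)+o(1)$.

Take $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/3}$, and write
\[
v_R-y_R=\zeta(w_R-y_R)+(1-\zeta)(v_R-y_R).
\]
The second term is supported in a fixed compact subset of $U$, so its energy tends to zero by \eqref{eq:A2}. For the first term, the Leibniz rule gives
\[
E(\zeta u)^{1/p}\le E(u;B_4)^{1/p}+C\|u\|_{W^{\ell,p}(B_4)},
\]
which we apply to $u=w_R-y_R$, using \eqref{eq:A1}.

\medskip\noindent{\it Step 3.} For large $R$, $K(v_R)\subset\operatorname{int}(D/R)$ and $\widehat v_R=\widehat w_R$ on $D/R$.

On the set $\{|z|+t\le1/2\}$, which contains $D/R$ for large $R$, we have $\widehat v_R(z,t)=\widehat w(Rz,Rt)$. Outside this set, $\mo(v_R;B(z,t))\to0$ uniformly. For $t\ge1/8$, this holds because $v_R-y_R\to0$ in $L^1(\R^N)$. For $t<1/8$, the ball $B(z,t)$ lies in $U$ or outside $B_2$, and we use \eqref{eq:poinc}, (F3) and \eqref{eq:A2}. The assertion follows from \eqref{eq:near}.

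\medskip\noindent{\it Step 4.} Smoothing.

Fix a large $R$ and write $v=v_R$. Let $v^t=\widehat v(\cdot,t)=\varphi_t*v$, where $\varphi_t=t^{-N}\varphi(\cdot/t)$, and let $b^t=\Gamma\circ v^t$. For small $t$, $b^t$ is a $2\rho$-bubble, by \eqref{eq:near} and Lemma~\ref{lem:profile}(a).

By Step 3, $\Pi\circ\widehat v$ is a continuous map into $\N$ on the region between the spheres $(\R^N\times\{t\})\cup\{\infty\}$ and $\partial(D/R)$. Hence $\Pi\circ b^t$ is homotopic to $\Pi\circ\widehat w|_{\partial D}$. It remains to prove that
\begin{equation}\label{eq:A3}
\limsup_{t\to0}E(b^t)\le E(v).
\end{equation}
Convexity gives $E(v^t)\le E(v)$, which settles the case $\rho>0$. If $\rho=0$ and $p>1$, then $b^t-v\to0$ in $\wsp$ by (F4).

Let finally $\rho=0$ and $p=1$. A compactly supported function of $N\ge2$ variables whose derivatives of order $N$ are finite measures is continuous \cite{PVS}. So $v$ is uniformly continuous. Put $P=\Pi-\mathrm{id}$, so that $P\circ v=0$. By the chain rule,
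\[
\nabla^N(P\circ v^t)=DP(v^t)\,\nabla^Nv^t+q_t,
\]
where $q_t$ is a sum of terms $D^rP(v^t)[\nabla^{j_1}v^t,\dots,\nabla^{j_r}v^t]$ with $r\ge2$, $j_i\ge1$ and $\sum_ij_i=N$. By (F3) and H\"older's inequality, $q_t$ converges in $L^1$ to some $q$. Passing to the limit in the sense of distributions, we obtain $DP(v)\nabla^Nv+q=0$. Convolving this identity with $\varphi_t$ and subtracting, we find
\[
\nabla^N(b^t-v^t)=\big[DP(v^t)(\varphi_t*\nabla^Nv)-\varphi_t*(DP(v)\nabla^Nv)\big]+\big[q_t-\varphi_t*q\big].
\]
The first bracket tends to zero in $L^1$ by the uniform continuity of $v$, and so does the second. This proves \eqref{eq:A3}, and the lemma follows from Step 2.\qed

\end{document}
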